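\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the classification of\\ Clifford-Wolf homogeneous Randers spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Deng classified the connected simply connected Clifford-Wolf homogeneous Randers spaces in terms of their navigation data $(h,W)$. We give a short proof of their theorem which works directly with distance functions. The flow of $W$ converts the Clifford-Wolf translations of the Randers metric into those of $h$ which preserve $W$, and conversely. This holds for every displacement, so neither an infinitesimal theory nor a passage from local to global is needed.
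\end{abstract}

\section{Introduction}

A \emph{Clifford-Wolf translation} (CW-translation) of a connected Finsler space $(M,F)$ is an isometry $\rho$ whose displacement $d_F(x,\rho(x))$ does not depend on $x$. When every point can be sent to every other point by a CW-translation, one says that $(M,F)$ is \emph{Clifford-Wolf homogeneous} (CW-homogeneous).

In Riemannian geometry, Wolf used these isometries to recognize the homogeneous quotients of space forms and of symmetric spaces \cite{WO60,WO62}. Berestovskii and Nikonorov later determined the simply connected CW-homogeneous Riemannian manifolds \cite{BN09}. Starting from their list, Xu and Deng settled the Randers case. Our aim is to give a simpler proof of this last result, which reads as follows.

\begin{theorem}[\cite{XD13}]\label{main}
Let $(M,F)$ be a connected simply connected Randers space with navigation data $(h,W)$, so that $\|W\|_h<1$. Then $(M,F)$ is CW-homogeneous if and only if both of the following hold.
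\begin{description}
\item{\rm (a)} $(M,h)$ is CW-homogeneous, that is, it is a Riemannian product of a Euclidean space, odd dimensional round spheres, and connected simply connected compact simple Lie groups with bi-invariant metrics. Some of these factors may be absent.
\item{\rm (b)} $W$ is a Killing vector field of constant length.
\end{description}
\end{theorem}

The only earlier proof we know is that of \cite{XD13}. It first relates CW-translations of small displacement to Killing fields of constant length, extending the results of \cite{DX1} to non-compact homogeneous Finsler spaces. Together with the study of Randers spheres in \cite{DX2}, this gives the theorem for a local version of CW-homogeneity. The global statement is then reached by contradiction, using the theorem of Wolf and Ozols on centralizers of CW-translations of symmetric spaces \cite{WO62,OZ74}.

We replace these steps by two elementary lemmas. The first says that a diffeomorphism commuting with enough CW-translations is an isometry, and it makes $W$ a Killing field. The second says that the flow of $W$ at time $t$ then carries each $h$-sphere of radius $t$ onto the $F$-sphere with the same center and radius. Together they reduce the problem to one about $h$, even when $M$ is not simply connected. Apart from textbook facts, we quote only the Riemannian classification of \cite{BN09}, which \cite{XD13} also quotes. Its sole use is to list the factors of $(M,h)$ after $h$ has been shown to be CW-homogeneous.

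Several ingredients have antecedents. Lemma \ref{commute} is a finite form of the argument with commuting vector fields in \cite[Section 4]{XD13}. It also mirrors Wolf's observation that an isometry centralizing a transitive group of isometries is a CW-translation. The device of moving curves by the flow of $W$, used in Lemma \ref{distance}, is the known way to describe geodesics under Killing navigation; see Katok \cite{KA73}, Robles \cite{RO07}, and especially Foulon and Matveev \cite{FM18}. A function similar to our $f$ occurs in the last lemma of \cite{XD13}. The division into three kinds of factors, and the choice of a transitive group on each, also follow \cite{XD13}. Unitary CW-translations of spheres were studied in \cite{DX2,BN14}; here we write down the ones we need by means of a reflection.

Section 2 fixes the notation and states the facts we use. Section 3 compares the CW-translations of $F$ with those of $h$, and Section 4 deduces Theorem \ref{main}.

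\section{Preliminaries}

Let $(M,F)$ be a connected Finsler space. An isometry is a diffeomorphism preserving $F$, and $I(M,F)$ denotes the group of isometries. The distance $d_F(x,y)$, which need not be symmetric, is the infimum of the lengths $\int F(\dot c)$ of piecewise $C^1$ curves $c$ from $x$ to $y$. We use two standard facts; see \cite[Chapter 6]{BCS00}. They apply in particular to a Riemannian metric $h$, whose distance and norm we write as $d_h$ and $|\cdot|$.
\begin{description}
\item{(D1)} For $t>0$, we have $d_F(x,y)<t$ if and only if some curve $c:[0,t]\to M$ from $x$ to $y$ satisfies $F(\dot c)<1$ throughout. This follows by reparametrization.
\item{(D2)} A diffeomorphism preserving $d_F$ is an isometry. This follows from the Busemann-Mayer formula $F(\dot c(0))=\lim_{s\to0^+}d_F(c(0),c(s))/s$.
\end{description}

A Randers metric is the sum of a Riemannian norm and a $1$-form of length less than $1$. Its \emph{navigation data} (see \cite{BRS04}) are the unique Riemannian metric $h$ and vector field $W$ such that $|W|<1$ and
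\begin{equation}\label{ball}
F(v)<1\iff |v-W(x)|<1\qquad (x\in M,\ v\in T_xM).
\end{equation}
Thus the unit ball of $F$ is the unit ball of $h$ with its center moved to $W$. A linear map of one ellipsoid onto another sends center to center, and hence
\begin{equation}\label{group}
I(M,F)=\{\sigma\in I(M,h):\ \sigma_*W=W\}.
\end{equation}
Since the flow of $W$ preserves $W$, the field $W$ is Killing for $F$ exactly when it is Killing for $h$. Also $F(W)=|W|/(1+|W|)$ by (\ref{ball}). So condition (b) has the same meaning for the two metrics.

The Riemannian classification is the following statement.

\begin{theorem}[\cite{BN09}]\label{BN}
A connected simply connected Riemannian manifold is CW-homogeneous if and only if it is a Riemannian product of the kind listed in Theorem \ref{main}{\rm (a)}.
\end{theorem}

\section{CW-translations and navigation data}

We begin with a criterion for a diffeomorphism to be an isometry.

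\begin{lemma}\label{commute}
Let $\varphi$ be a diffeomorphism of a connected Finsler space $(M,F)$. Suppose that for all $x,y\in M$ some CW-translation commuting with $\varphi$ sends $x$ to $y$. Then $\varphi$ is an isometry.
\end{lemma}

\begin{proof}
Given $x$ and $y$, let $\rho$ be such a CW-translation. Then
$$d_F(\varphi(x),\varphi(y))=d_F(\varphi(x),\rho(\varphi(x)))=d_F(x,\rho(x))=d_F(x,y),$$
and (D2) applies.
\end{proof}

In the rest of this section, $(M,F)$ is a connected Randers space with navigation data $(h,W)$, and $\varphi_t$ is the flow of $W$.

\begin{lemma}\label{distance}
Suppose that $W$ is a complete Killing field of $h$. Then for all $x,y\in M$ and $t\geq0$,
$$d_F(x,\varphi_t(y))=t\iff d_h(x,y)=t.$$
\end{lemma}

\begin{proof}
Fix $x,z\in M$ and put $f(t)=t-d_h(x,\varphi_{-t}(z))$ for $t\geq 0$. This function is continuous. It is strictly increasing, because the curve $t\mapsto\varphi_{-t}(z)$ has $h$-speed less than $1$.

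For $t>0$, the formula $\gamma(s)=\varphi_s(c(s))$ matches the curves $c:[0,t]\to M$ from $x$ to $\varphi_{-t}(z)$ bijectively with the curves $\gamma:[0,t]\to M$ from $x$ to $z$. We have
$$|\dot\gamma-W|=|(\varphi_s)_*\dot c|=|\dot c|,$$
so by (\ref{ball}), $F(\dot\gamma)<1$ if and only if $|\dot c|<1$. Applying (D1) to both metrics, we get
$$t>d_F(x,z)\iff f(t)>0.$$
This also holds for $t=0$, where both sides are false. Hence $d_F(x,z)$ is the unique zero of $f$. In other words, $d_F(x,z)=t$ if and only if $d_h(x,\varphi_{-t}(z))=t$. Now take $z=\varphi_t(y)$.
\end{proof}

For a Riemannian manifold $(M,h)$ with a vector field $W$, consider the following property.
\begin{description}
\item{$(*)$} For all $x,y\in M$, some CW-translation of $h$ preserves $W$ and sends $x$ to $y$.
\end{description}

\begin{theorem}\label{reduction}
A connected Randers space $(M,F)$ is CW-homogeneous if and only if its navigation data satisfy $(*)$. In that case $W$ is a Killing field of constant length.
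\end{theorem}

\begin{proof}
Assume either of the two conditions. By (\ref{group}), the group $G=I(M,F)$ is transitive and preserves $h$ and $W$. So $h$ is complete and $|W|$ is constant. It follows that $\varphi_t$ is defined for all $t$, and it commutes with $G$. Apply Lemma \ref{commute} to $F$ under the first condition, and to $h$ under the second. Since $\varphi_t$ preserves $W$, in both cases (\ref{group}) gives $\varphi_t\in G$. This proves the last assertion, and allows us to use Lemma \ref{distance}.

For each $t\geq 0$, the map $\sigma\mapsto\rho=\varphi_t\circ\sigma$ is a bijection of $G$, and Lemma \ref{distance} gives
\begin{equation}\label{match}
d_h(p,\sigma(p))=t\ \text{ for all }p\iff d_F(p,\rho(p))=t\ \text{ for all }p.
\end{equation}

Suppose that $F$ is CW-homogeneous. Given $x$ and $y$, put $t=d_h(x,y)$ and choose a CW-translation $\rho$ of $F$ with $\rho(x)=\varphi_t(y)$. Its displacement is $t$ by Lemma \ref{distance}. By (\ref{match}), $\varphi_{-t}\circ\rho\in G$ is a CW-translation of $h$, and it sends $x$ to $y$. Thus $(*)$ holds.

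Suppose that $(*)$ holds. Given $x$ and $z$, put $t=d_F(x,z)$ and choose a CW-translation $\sigma\in G$ of $h$ with $\sigma(x)=\varphi_{-t}(z)$. Its displacement is $t$ by Lemma \ref{distance}. By (\ref{match}), $\varphi_t\circ\sigma$ is a CW-translation of $F$, and it sends $x$ to $z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $(M,F)$ is CW-homogeneous, Theorem \ref{reduction} shows that (b) holds and that $(M,h)$ is CW-homogeneous. Theorem \ref{BN} then gives the product decomposition in (a).

Conversely, assume (a) and (b). By Theorem \ref{reduction} it is enough to verify $(*)$. Write $(M,h)$ as a Riemannian product $M_1\times\cdots\times M_n$ of lines, compact simple Lie groups and odd dimensional spheres. Let $W_j$ be the component of $W$ tangent to $M_j$.

We first reduce to a single factor. Let $\gamma:\mathbb{R}\to M$ be a geodesic whose $j$-th coordinate is a fixed point $p$. The Killing field $W$ is a Jacobi field along $\gamma$. As $h$ is a product metric, the $j$-th component of the Jacobi equation says that $s\mapsto W_j(\gamma(s))\in T_pM_j$ has zero second derivative. This function is bounded, so it is constant. Any two points with the same $j$-th coordinate lie on such a geodesic, and therefore $W_j$ is a vector field on $M_j$. The Killing equation for $W$ restricts to the Killing equation for $W_j$. Since $\sum_j|W_j(x_j)|^2$ is constant and the variables $x_j$ are independent, each $W_j$ has constant length. Finally, $d_h^2$ is the sum of the squared distances in the factors, so CW-translations of the factors combine to a CW-translation of $M$. Hence $(*)$ holds for $M$ if it holds for each factor, and we may assume $n=1$.

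If $M$ is a line, then $W$ is constant and the translations give $(*)$.

Let $M$ be a compact simple Lie group with a bi-invariant metric and with Lie algebra $\mathfrak{g}$. The identity component of its isometry group consists of the maps $x\mapsto axb$ (\cite[Ch.~IV, \S6 and Ch.~V, Theorem 4.1]{HE78}). So $W(x)=Ax+xB$ for some $A,B\in\mathfrak{g}$, and
$$|W(x)|^2=|A|^2+|B|^2+2h(A,\mathrm{Ad}(x)B).$$
As this is constant, $A$ is orthogonal to the span of all the differences $\mathrm{Ad}(x)B-\mathrm{Ad}(y)B$. This span is $\mathrm{Ad}$-invariant, so it is an ideal. If it is $\mathfrak{g}$, then $A=0$. If it is zero, then $B$ is central and so $B=0$. Thus $W$ is preserved by all left translations or by all right translations. Each of these two groups is transitive, and consists of CW-translations because $d_h(x,ax)=d_h(e,a)=d_h(x,xa)$. This gives $(*)$.

The remaining case is covered by the next lemma.

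\begin{lemma}\label{sphere}
Every Killing field $W$ of constant length on a round sphere $S^{2k-1}$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Rescaling the metric does not affect the statement, so we take the unit sphere in $\mathbb{R}^{2k}$. Then $W(p)=Ap$ with $A$ skew-symmetric, and $|W|\equiv c$ means that $-A^2=A^TA=c^2I$. Hence $A=cJ$ for an orthogonal complex structure $J$, which may be chosen freely if $c=0$. Use $J$ to identify $\mathbb{R}^{2k}$ with $\mathbb{C}^k$, with Hermitian product $\langle\cdot,\cdot\rangle$. Every unitary map then preserves $W$.

Given unit vectors $x$ and $y$, write
$$y=(\cos\theta)\,x+(\sin\theta)\,iu,$$
where $\theta\in[0,\pi]$ and $iu$ is a unit vector tangent to the sphere at $x$. Tangency means that $\langle x,u\rangle$ is real, so $\langle x-u,x+u\rangle=0$. Let $R$ be the Hermitian involution equal to $-I$ on $\mathbb{C}(x-u)$ and to $I$ on its orthogonal complement. It negates $x-u$ and fixes $x+u$, so $Rx=u$. The unitary map
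$$\sigma=e^{i\theta R}=(\cos\theta)\,I+i(\sin\theta)\,R$$
therefore sends $x$ to $y$. For every unit vector $p$ the number $\langle Rp,p\rangle$ is real, so $\mathrm{Re}\langle\sigma p,p\rangle=\cos\theta$. Thus $\sigma$ moves every point of the sphere by the distance $\theta$. This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\end{document}
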